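\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\logic}{\mathrm}
\newcommand{\tuple}{\overline}
\newcommand{\equals}{\thickapprox}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\AlgS}{\mathbb{S}}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Fg}{Fg}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Characterizing equationally definable filters]{A short proof of the characterization of equationally definable filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitary logic has equationally definable compact filters (EDCF) if membership in its finitely generated filters can be expressed by equations. Pra Baldi and P\v{r}enosil characterized this property semantically, together with its local, parametrized, and parametrized local forms. We give a short proof of all four characterizations. It starts from one family of finite sets of equations which defines filter generation in every algebra. A substitution then removes the parameters, and a product selects a single member of the family. The argument also gives more. The characterizations hold on every class closed under isomorphic images and subdirect products, the filter extension property can be dropped from the characterization of the EDCF by smallest congruences, and the EDCF on such a class never requires infinite sets of equations.
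\end{abstract}

\maketitle

\section{Introduction}

Abstract algebraic logic (AAL) studies a propositional logic $\logic{L}$ through its filters, the subsets of algebras which are closed under the rules of $\logic{L}$~\cite{font16}. For many logics, equations suffice to describe how filters are generated, at least on the algebraic counterpart $\Alg \logic{L}$. The filters of intuitionistic logic on a Heyting algebra $\alg{A}$ satisfy
\begin{align*}
  b \in \Fg^{\alg{A}}(a_1, \dots, a_n) \iff a_1 \wedge \dots \wedge a_n \leq b.
\end{align*}
For {\L}ukasiewicz logic on an MV-algebra, one needs a disjunction of such conditions:
\begin{align*}
  b \in \Fg^{\alg{A}}(a_1, \dots, a_n) \iff (a_1 \odot \dots \odot a_n)^k \leq b \text{ for some } k \in \omega.
\end{align*}
For the logic whose filters on commutative unital rings are the ideals, one needs parameters:
\begin{align*}
  b \in \Fg^{\alg{A}}(a_1, \dots, a_n) \iff b = c_1 a_1 + \dots + c_n a_n \text{ for some } c_1, \dots, c_n \in \alg{A}.
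\end{align*}
These are instances of a \emph{global}, a \emph{local}, and a \emph{parametrized} equational definition of compact filters (EDCF). A \emph{parametrized local} EDCF may use both disjunctions and parameters.

This hierarchy is due to Pra Baldi and P\v{r}enosil~\cite{pbp24}, whose main result describes each of its four levels.\footnote{The four items are Theorems~3.7, 3.13--3.14, 4.3--4.4, and 4.8--4.9 of~\cite{pbp24}, respectively. All numbering refers to the arXiv version.}
\begin{enumerate}[(a)]
\item A parametrized local EDCF always exists.
\item A parametrized EDCF exists if and only if filter generation commutes with products, if and only if there are test algebras.
\item A local EDCF exists if and only if filters extend from subalgebras. This is called the absolute filter extension property (absolute FEP).
\item A global EDCF exists if and only if the absolute FEP holds and there is always a smallest relative congruence modulo which $b$ lies in the filter generated by $a_1, \dots, a_n$.
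\end{enumerate}
Item (b) is stated there for subdirect classes, and items (c) and (d) for prevarieties which contain $\Alg \logic{L}$.

Our aim is to give a simpler proof of (a)--(d), including all the additional equivalent conditions of~\cite{pbp24}. Call a set of equations \emph{sound} if, in every algebra, it forces $b$ into the filter generated by $a_1, \dots, a_n$. The finite sound sets form a parametrized local EDCF, because the elements which they force form a filter (Theorem~\ref{thm: pledcf}). If filter generation commutes with products, one of these sets is enough, since counterexamples to all of them could be combined in a product (Theorem~\ref{thm: pedcf}). If the absolute FEP holds, the parameters can be found in the subalgebra generated by $a_1, \dots, a_n, b$, so they can be replaced by terms (Theorem~\ref{thm: ledcf}). Finally, the existence of smallest congruences implies both of these hypotheses (Theorem~\ref{thm: edcf}).

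The only earlier proof known to us is the original one, which has a separate construction for each level. It obtains (a) by iterating a one-step consequence operator and chaining the equations for the individual steps. For (b) it forms a product over all isomorphism types of bounded size. For (c) it extracts equations from an upset of relative congruences on a formula algebra. For (d) it returns to the formula algebra, and also uses a comparison of different definitions and a lemma on directed unions \cite[3.8--3.10 and~4.7]{pbp24}. In the proof below the equations are constructed once, in (a), and these constructions and auxiliary results are not needed.

The shorter argument has stronger conclusions. Items (c) and (d) hold on every subdirect class, hence on $\Alg \logic{L}$ for every logic $\logic{L}$. The absolute FEP can be deleted from (d). Moreover, a global or parametrized EDCF on a subdirect class can always be chosen finitary (Corollary~\ref{cor: finitary}), which was shown in \cite[Theorem~5.4]{pbp24} for quasivarieties under a first-order definability assumption.

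The tools that we use are classical. Finite sound sets are the analogue for filters of the principal congruence formulas given by Mal'cev's lemma \cite[Section~V.3]{bs81}. Making such formulas uniform by means of products, and removing their parameters by means of an extension property, follows the treatment of principal congruences in varieties by Fried, Gr\"{a}tzer, and Quackenbush~\cite{fgq80}, who also considered factor determination on subdirect products. See Campercholi and Raftery~\cite{cr17} for quasivarieties. Products of counterexamples appear in the definability results of Campercholi and Vaggione~\cite{cv16} and in \cite[Fact~3.8]{pbp24}. Lemma~\ref{lemma: retract} is the standard construction behind Kogalovski\u{\i}'s theorem that every variety is generated by subdirect products and homomorphic images alone~\cite{kog65}. The easy implications, from a parameter-free definition to the absolute FEP and to smallest congruences, are essentially those of~\cite{pbp24}. Our contribution is the way in which these ideas are combined, and the strengthenings above. None of the results just mentioned is assumed below.

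Section~\ref{sec: preliminaries} fixes the terminology. Section~\ref{sec: parametrized} proves (a) and (b), Section~\ref{sec: parameter-free} proves (c) and (d), and Section~\ref{sec: finitary} draws the conclusion about finitary definitions.

\section{Preliminaries}
\label{sec: preliminaries}

We follow the terminology of~\cite{font16,pbp24}. Fix a \emph{logic} $\logic{L}$, that is, a finitary structural consequence relation on the formulas of some algebraic signature. All algebras are non-empty and of this signature. We write $\tuple{a}$ for $a_1, \dots, a_n$ and $\tuple{x}$ for $x_1, \dots, x_n$, where $n = 0$ is permitted. Maps act on tuples componentwise.

A set $F \subseteq \alg{A}$ is a \emph{filter} (of $\logic{L}$) if, whenever $\gamma_1(\tuple{w}), \dots, \gamma_m(\tuple{w}) \vdash_{\logic{L}} \varphi(\tuple{w})$ and $\gamma_1(\tuple{d}), \dots, \gamma_m(\tuple{d}) \in F$ for a tuple $\tuple{d}$ in $\alg{A}$, also $\varphi(\tuple{d}) \in F$. Intersections, directed unions, and homomorphic preimages of filters are filters. The smallest filter containing $X \subseteq \alg{A}$ is denoted by $\Fg^{\alg{A}} X$. It is the union of the filters $\Fg^{\alg{A}}(\tuple{a})$ for finite tuples $\tuple{a}$ in $X$. The \emph{compact} filters are the finitely generated ones.

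Let $\Theta(\tuple{x}, y, \tuple{z})$ be a set of equations, where $\tuple{z}$ is a possibly infinite tuple of further variables, called \emph{parameters}. We call $(\tuple{a}, b)$ a \emph{solution} of $\Theta$ in $\alg{A}$ if $\alg{A} \vDash \Theta(\tuple{a}, b, \tuple{c})$ for some tuple $\tuple{c}$ in $\alg{A}$.

\begin{fact} \label{fact: hom}
Let $h\colon \alg{A} \to \alg{B}$ be a homomorphism.
\begin{enumerate}[(i)]
\item If $b \in \Fg^{\alg{A}}(\tuple{a})$, then $h(b) \in \Fg^{\alg{B}}(h(\tuple{a}))$.
\item If $(\tuple{a}, b)$ solves $\Theta$ in $\alg{A}$, then $(h(\tuple{a}), h(b))$ solves $\Theta$ in $\alg{B}$.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), the preimage of $\Fg^{\alg{B}}(h(\tuple{a}))$ is a filter containing $\tuple{a}$. For (ii), apply $h$ to the values of the parameters.
\end{proof}

A \emph{subdirect class} is a class of algebras closed under isomorphic images and subdirect products. Throughout, products include the empty product. It is a \emph{prevariety} if it is also closed under subalgebras, and a \emph{quasivariety} if it is axiomatized by quasi-equations. If $\class{K}$ is a subdirect class, then the class $\AlgS(\class{K})$ of subalgebras of its members is a prevariety. The class $\Alg \logic{L}$ consists of the algebras with no non-identity congruence $\theta$ such that every filter is a union of $\theta$-classes. It is a subdirect class~\cite[Chapter~5]{font16}, which is all that our theorems use about it.

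Given a subdirect class $\class{K}$, a congruence $\theta$ on $\alg{A}$ is a \emph{$\class{K}$-congruence} if $\alg{A}/\theta \in \class{K}$. These congruences are closed under intersections, so there is a smallest one containing any given set of pairs $X$, denoted by $\Cg^{\alg{A}}_{\class{K}} X$.

The next lemma will stand in for closure under subalgebras. Given $\alg{A} \leq \alg{B}$, let $\alg{A}^{*} \leq \alg{B}^{\omega}$ consist of the sequences which are eventually constant with a value in $\alg{A}$. This is a subalgebra because all operations have finite arity. We identify each element of $\alg{A}$ with the corresponding constant sequence, so that $\alg{A} \leq \alg{A}^{*}$.

\begin{lemma} \label{lemma: retract}
The algebra $\alg{A}^{*}$ is a subdirect power of $\alg{B}$, so it lies in every subdirect class containing $\alg{B}$. The projections $\pi_i\colon \alg{A}^{*} \to \alg{B}$ fix $\alg{A}$ pointwise, and so does some homomorphism $\lambda\colon \alg{A}^{*} \to \alg{A}$.
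\end{lemma}

\begin{proof}
Any one entry of a sequence in $\alg{A}^{*}$ can be changed arbitrarily, so each $\pi_i$ is surjective. Let $\lambda$ send a sequence to its eventual value. Both $\pi_i$ and $\lambda$ send a constant sequence to its value.
\end{proof}

\section{The EDCF with parameters}
\label{sec: parametrized}

In this section we first recall the four forms of the EDCF and exhibit a parametrized local EDCF for $\logic{L}$. We then determine when a single set of equations for each $n$ is enough.

\begin{definition}
A \emph{parametrized local EDCF} for $\logic{L}$ on a class $\class{K}$ is a sequence $\Psi = (\Psi_n)_{n \in \omega}$, where $\Psi_n$ is a family of sets of equations in variables $x_1, \dots, x_n, y, \tuple{z}$, such that for all $n \in \omega$, $\alg{A} \in \class{K}$, and $\tuple{a}, b \in \alg{A}$
\begin{align*}
  b \in \Fg^{\alg{A}}(\tuple{a}) \iff (\tuple{a}, b) \text{ solves some } \Theta \in \Psi_n \text{ in } \alg{A}.
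\end{align*}
It is a \emph{local EDCF} if no parameters occur in it. It is a \emph{parametrized EDCF} if each $\Psi_n$ has exactly one member $\Theta_n$, in which case we write it as $(\Theta_n)_{n \in \omega}$. It is a \emph{(global) EDCF} if both conditions hold.
\end{definition}

\begin{definition}
A set of equations $\Theta(\tuple{x}, y, \tuple{z})$ is \emph{sound} if $b \in \Fg^{\alg{A}}(\tuple{a})$ for every algebra $\alg{A}$ and every solution $(\tuple{a}, b)$ of $\Theta$ in $\alg{A}$.
\end{definition}

\begin{theorem} \label{thm: pledcf}
The finite sound sets, with parameters among $z_0, z_1, \dots$, form a parametrized local EDCF for $\logic{L}$ on the class of all algebras.
\end{theorem}

\begin{proof}
Fix $\tuple{a} \in \alg{A}$, and let $F$ be the set of all $b$ such that $(\tuple{a}, b)$ solves a finite sound set. By soundness $F \subseteq \Fg^{\alg{A}}(\tuple{a})$, and the sound set $\{ y \equals x_i \}$ shows that $a_i \in F$. It remains to check that $F$ is a filter.

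Suppose that $\gamma_1(\tuple{w}), \dots, \gamma_m(\tuple{w}) \vdash_{\logic{L}} \varphi(\tuple{w})$ and that each $(\tuple{a}, \gamma_j(\tuple{d}))$ solves a finite sound set $\Theta_j(\tuple{x}, y, \tuple{u}_j)$. Renaming variables, we take $\tuple{w}, \tuple{u}_1, \dots, \tuple{u}_m$ to be disjoint finite tuples of parameters. Then $(\tuple{a}, \varphi(\tuple{d}))$ solves the finite set
\begin{align*}
  \{ y \equals \varphi(\tuple{w}) \} \cup \bigcup_{j=1}^{m} \Theta_j(\tuple{x}, \gamma_j(\tuple{w}), \tuple{u}_j).
\end{align*}
This set is sound. Indeed, under any assignment which satisfies it, the filter generated by the values of $\tuple{x}$ contains the value of each $\gamma_j$ by the soundness of $\Theta_j$. Hence it contains the value of $\varphi$, which is that of $y$. Thus $\varphi(\tuple{d}) \in F$.
\end{proof}

The two semantic conditions for the parametrized EDCF are the following. They are taken from~\cite{pbp24}, and have precursors in \cite[Section~2.4]{cz01} and~\cite{au97}.

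\begin{definition}
The logic $\logic{L}$ has \emph{absolute factor determined compact filters} on $\class{K}$ if for each product $\alg{A} = \prod_{i \in I} \alg{A}_i$ of members of $\class{K}$ and each finite tuple $\tuple{a}$ in $\alg{A}$
\begin{align*}
  \Fg^{\alg{A}}(\tuple{a}) = \prod_{i \in I} \Fg^{\alg{A}_i}(\pi_i(\tuple{a})).
\end{align*}
\end{definition}

The left-to-right inclusion always holds, by Fact~\ref{fact: hom}.

\begin{definition}
The logic $\logic{L}$ has \emph{test algebras} on $\class{K}$ if for each $n \in \omega$ there are $\alg{T} \in \class{K}$ and $p_1, \dots, p_n, q \in \alg{T}$ such that for all $\alg{A} \in \class{K}$ and $\tuple{a}, b \in \alg{A}$
\begin{align*}
  b \in \Fg^{\alg{A}}(\tuple{a}) \iff \text{some homomorphism } \alg{T} \to \alg{A} \text{ sends } (\tuple{p}, q) \text{ to } (\tuple{a}, b).
\end{align*}
\end{definition}

\begin{theorem} \label{thm: pedcf}
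Let $\Psi$ be a parametrized local EDCF for $\logic{L}$ on a subdirect class~$\class{K}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\logic{L}$ has a parametrized EDCF $(\Theta_n)_{n \in \omega}$ on $\class{K}$ with $\Theta_n \in \Psi_n$ for all $n$.
\item $\logic{L}$ has some parametrized EDCF on $\class{K}$.
\item $\logic{L}$ has test algebras on $\class{K}$.
\item $\logic{L}$ has absolute factor determined compact filters on $\class{K}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is immediate.

(ii) $\Rightarrow$ (iii): let $\Theta_n(\tuple{x}, y, \tuple{z})$ be the $n$-th set of a parametrized EDCF, and let $\alg{F}$ be the formula algebra over its variables $\tuple{x}, y, \tuple{z}$. Put
\begin{align*}
  \theta & \assign \Cg^{\alg{F}}_{\AlgS(\class{K})} \Theta_n, & \alg{P} & \assign \alg{F}/\theta, & (\tuple{p}, q) & \assign (\tuple{x}/\theta, y/\theta).
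\end{align*}
As $\alg{P}$ is a subalgebra of a member of $\class{K}$, Lemma~\ref{lemma: retract} provides $\alg{T} \assign \alg{P}^{*} \in \class{K}$. The tuple $(\tuple{p}, q)$ solves $\Theta_n$ in $\alg{T}$, so its image under a homomorphism into $\alg{A} \in \class{K}$ is also a solution. Conversely, each solution $(\tuple{a}, b)$ in $\alg{A} \in \class{K}$ comes from a homomorphism $\alg{F} \to \alg{A}$ whose kernel is an $\AlgS(\class{K})$-congruence containing $\Theta_n$. This induces $h\colon \alg{P} \to \alg{A}$, and $h \circ \lambda\colon \alg{T} \to \alg{A}$ sends $(\tuple{p}, q)$ to $(\tuple{a}, b)$.

(iii) $\Rightarrow$ (iv): if $\pi_i(b) \in \Fg^{\alg{A}_i}(\pi_i(\tuple{a}))$ for all $i \in I$, there are homomorphisms $\alg{T} \to \alg{A}_i$ sending $(\tuple{p}, q)$ to $(\pi_i(\tuple{a}), \pi_i(b))$. Together they form a homomorphism into the product $\alg{A} \in \class{K}$ which sends $(\tuple{p}, q)$ to $(\tuple{a}, b)$. Thus $b \in \Fg^{\alg{A}}(\tuple{a})$.

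(iv) $\Rightarrow$ (i): suppose that for some $n$ no single member of $\Psi_n$ suffices. Then for each $\Theta \in \Psi_n$ there are $\alg{A}_{\Theta} \in \class{K}$ and $b_{\Theta} \in \Fg^{\alg{A}_{\Theta}}(\tuple{a}_{\Theta})$ such that $(\tuple{a}_{\Theta}, b_{\Theta})$ does not solve $\Theta$. Let $(\tuple{a}, b)$ be the tuple with these coordinates in $\alg{A} \assign \prod_{\Theta \in \Psi_n} \alg{A}_{\Theta} \in \class{K}$. By (iv) we have $b \in \Fg^{\alg{A}}(\tuple{a})$, so $(\tuple{a}, b)$ solves some $\Theta \in \Psi_n$. Its projection $(\tuple{a}_{\Theta}, b_{\Theta})$ then solves $\Theta$, a contradiction.
\end{proof}

By Theorem~\ref{thm: pledcf} a suitable $\Psi$ always exists. Conditions (ii)--(iv) are therefore equivalent on every subdirect class, and in particular on $\Alg \logic{L}$. This establishes \cite[Theorems~3.7, 3.13, and~3.14]{pbp24}.\footnote{The proof of \cite[Theorem~3.13]{pbp24} treats a small subalgebra of a member of $\class{K}$ as a member of $\class{K}$. This is justified for prevarieties, but not for subdirect classes in general. The passage from $\alg{P}$ to $\alg{P}^{*}$ shows that the theorem does hold as stated.}

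\section{The EDCF without parameters}
\label{sec: parameter-free}

We now show that the parameters can be removed exactly when filters extend from subalgebras. Combined with the previous section, this will yield the characterization of the global EDCF.

\begin{definition}
The logic $\logic{L}$ has the \emph{absolute FEP} on $\class{K}$ if, whenever $\alg{A} \leq \alg{B} \in \class{K}$, each filter on $\alg{A}$ has the form $\alg{A} \cap G$ for some filter $G$ on $\alg{B}$.
\end{definition}

We do not require here that $\alg{A} \in \class{K}$. For prevarieties this is the definition of~\cite{pbp24}, and it has the same reformulation in terms of elements.

\begin{fact} \label{fact: fep}
The absolute FEP holds on $\class{K}$ if and only if, for all $\alg{A} \leq \alg{B} \in \class{K}$ and all $\tuple{a}, b \in \alg{A}$, from $b \in \Fg^{\alg{B}}(\tuple{a})$ it follows that $b \in \Fg^{\alg{A}}(\tuple{a})$.
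\end{fact}

\begin{proof}
If $\Fg^{\alg{A}}(\tuple{a}) = \alg{A} \cap G$ for a filter $G$ on $\alg{B}$, then $\Fg^{\alg{B}}(\tuple{a}) \subseteq G$, which gives the implication. Conversely, let $F$ be a filter on $\alg{A}$. Each $b \in \alg{A} \cap \Fg^{\alg{B}} F$ lies in $\Fg^{\alg{B}}(\tuple{a})$ for some $\tuple{a}$ in $F$, so $b \in \Fg^{\alg{A}}(\tuple{a}) \subseteq F$. Thus $F = \alg{A} \cap \Fg^{\alg{B}} F$.
\end{proof}

\begin{theorem} \label{thm: ledcf}
The logic $\logic{L}$ has a local EDCF on a subdirect class $\class{K}$ if and only if it has the absolute FEP on $\class{K}$. In that case the finite sound sets without parameters form a local EDCF on $\class{K}$.
\end{theorem}

\begin{proof}
Assume the absolute FEP, and let $b \in \Fg^{\alg{B}}(\tuple{a})$ with $\alg{B} \in \class{K}$. Then $b \in \Fg^{\alg{A}}(\tuple{a})$, where $\alg{A}$ is the subalgebra generated by $\tuple{a}, b$. By Theorem~\ref{thm: pledcf} we have $\alg{A} \vDash \Theta(\tuple{a}, b, \tuple{c})$ for some finite sound $\Theta$ and some $\tuple{c}$ in $\alg{A}$. Choose terms $\tuple{t}$ with $\tuple{c} = \tuple{t}(\tuple{a}, b)$. Then $(\tuple{a}, b)$ solves the finite parameter-free set
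\begin{align*}
  \Theta(\tuple{x}, y, \tuple{t}(\tuple{x}, y)),
\end{align*}
which is sound because each of its solutions is a solution of $\Theta$. The finite sound sets without parameters therefore form a local EDCF on $\class{K}$.

Conversely, assume a local EDCF, and let $\alg{A} \leq \alg{B} \in \class{K}$ and $\tuple{a}, b \in \alg{A}$ with $b \in \Fg^{\alg{B}}(\tuple{a})$. Both $\alg{B}$ and $\alg{A}^{*}$ lie in $\class{K}$, and $(\tuple{a}, b)$ satisfies the same equations in both, since they extend $\alg{A}$. Hence $b \in \Fg^{\alg{A}^{*}}(\tuple{a})$, and applying $\lambda$ gives $b \in \Fg^{\alg{A}}(\tuple{a})$.
\end{proof}

To state the last theorem, let $\theta$ be a congruence on $\alg{A}$ with quotient map $\pi$, and write
\begin{align*}
  \Fg^{\alg{A}, \theta} X \assign \pi^{-1}[\Fg^{\alg{A}/\theta} \pi[X]].
\end{align*}
This is a filter on $\alg{A}$. If $F = \Fg^{\alg{A}}(\tuple{a})$, then $\pi[F]$ and $\pi(\tuple{a})$ generate the same filter, by Fact~\ref{fact: hom}. For $G = \Fg^{\alg{A}}(b_1, \dots, b_m)$ we thus have
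\begin{align} \label{eq: modulo}
  G \subseteq \Fg^{\alg{A}, \theta} F \iff b_j/\theta \in \Fg^{\alg{A}/\theta}(\tuple{a}/\theta) \text{ for } 1 \leq j \leq m.
\end{align}

\begin{theorem} \label{thm: edcf}
The following are equivalent for each subdirect class $\class{K}$:
\begin{enumerate}[(i)]
\item $\logic{L}$ has a global EDCF on $\class{K}$.
\item For all compact filters $F, G$ on any algebra $\alg{A}$, there is a smallest $\class{K}$-congruence $\theta$ with $G \subseteq \Fg^{\alg{A}, \theta} F$.
\item For all $\tuple{a}, b$ in any algebra $\alg{A}$, there is a smallest $\class{K}$-congruence $\theta$ with $b \in \Fg^{\alg{A}, \theta}(\tuple{a})$.
\item $\logic{L}$ has the absolute FEP and absolute factor determined compact filters on~$\class{K}$.
\item $\logic{L}$ has a local EDCF on $\class{K}$, and for each local EDCF $\Psi$ on $\class{K}$ there is a global EDCF $(\Theta_n)_{n \in \omega}$ on $\class{K}$ with $\Theta_n \in \Psi_n$ for all $n$.
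\end{enumerate}
In (ii) and (iii) one may equivalently restrict to $\alg{A} \in \class{K}$. If these conditions hold, the smallest congruences are finitely generated as $\class{K}$-congruences, and so they are compact $\class{K}$-congruences in case $\class{K}$ is a quasivariety.
\end{theorem}

\begin{proof}
We derive (ii) and (iii) for all algebras, and use them only for algebras in~$\class{K}$. This accounts for both readings.

(i) $\Rightarrow$ (ii): if $\theta$ is a $\class{K}$-congruence, then the EDCF $(\Theta_n)_{n \in \omega}$ applies to $\alg{A}/\theta$. The right-hand side of~\eqref{eq: modulo} then says that $\theta$ contains each of the sets of pairs $\Theta_n(\tuple{a}, b_j)$. The smallest such $\class{K}$-congruence is
\begin{align} \label{eq: smallest}
  \Cg^{\alg{A}}_{\class{K}} \big( \Theta_n(\tuple{a}, b_1) \cup \dots \cup \Theta_n(\tuple{a}, b_m) \big).
\end{align}

(ii) $\Rightarrow$ (iii): on any given algebra, this is the case $m = 1$ of~\eqref{eq: modulo}.

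(iii) $\Rightarrow$ (iv): let $\alg{C}$ be a subdirect product of algebras $\alg{C}_i \in \class{K}$, so that $\alg{C} \in \class{K}$. We claim that for all $\tuple{a}, b \in \alg{C}$
\begin{align} \label{eq: subdirect}
  \pi_i(b) \in \Fg^{\alg{C}_i}(\pi_i(\tuple{a})) \text{ for all } i \implies b \in \Fg^{\alg{C}}(\tuple{a}).
\end{align}
The premise says that each $\Ker \pi_i$ is a $\class{K}$-congruence $\theta$ with $b \in \Fg^{\alg{C}, \theta}(\tuple{a})$. The smallest such $\theta$ lies below every $\Ker \pi_i$, so it is the identity. This gives the conclusion.

For direct products, \eqref{eq: subdirect} yields absolute factor determined compact filters. For the absolute FEP, let $\alg{A} \leq \alg{B} \in \class{K}$ and $\tuple{a}, b \in \alg{A}$ with $b \in \Fg^{\alg{B}}(\tuple{a})$. Applied to the subdirect power $\alg{A}^{*}$ of $\alg{B}$, whose projections fix $\tuple{a}$ and $b$, \eqref{eq: subdirect} yields $b \in \Fg^{\alg{A}^{*}}(\tuple{a})$. Applying $\lambda$ gives $b \in \Fg^{\alg{A}}(\tuple{a})$.

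(iv) $\Rightarrow$ (v): a local EDCF exists by Theorem~\ref{thm: ledcf}. From any local EDCF, Theorem~\ref{thm: pedcf} selects one set for each $n$, and these sets have no parameters.

(v) $\Rightarrow$ (i) is immediate.

For the last claim, apply (v) to the local EDCF of Theorem~\ref{thm: ledcf}. Each $\Theta_n$ is then finite, so the $\class{K}$-congruence~\eqref{eq: smallest} is finitely generated. If $\class{K}$ is a quasivariety, directed unions of $\class{K}$-congruences are $\class{K}$-congruences, so the finitely generated ones are compact.
\end{proof}

Since prevarieties are subdirect classes, Theorem~\ref{thm: ledcf} contains \cite[Theorems~4.3 and~4.4]{pbp24} and Theorem~\ref{thm: edcf} contains \cite[Theorems~4.8 and~4.9]{pbp24}. (Theorem~4.8 there assumes a local EDCF, under which (iv) reduces to its second half.\footnote{The word ``absolute'' is missing from item (v) of that theorem, but its proof shows that the absolute property is meant.}) For the algebraic counterpart, we obtain statements with no side conditions.

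\begin{corollary} \label{cor: alg l}
Let $\logic{L}$ be any logic.
\begin{enumerate}[(i)]
\item $\logic{L}$ has a local EDCF on $\Alg \logic{L}$ exactly when the absolute FEP holds on $\Alg \logic{L}$.
\item $\logic{L}$ has a global EDCF on $\Alg \logic{L}$ exactly when, for all $\alg{A} \in \Alg \logic{L}$ and $\tuple{a}, b \in \alg{A}$, there is a smallest $(\Alg \logic{L})$-congruence $\theta$ with $b \in \Fg^{\alg{A}, \theta}(\tuple{a})$.
\end{enumerate}
\end{corollary}

The assumption that $\Alg \logic{L}$ is closed under subalgebras, which we have removed, can fail even at the top level of the hierarchy.

\begin{example}
There is a logic $\logic{L}$ with a global EDCF on $\Alg \logic{L}$ such that $\Alg \logic{L}$ is not closed under subalgebras.
\end{example}

\begin{proof}
Let $\class{V}$ be the variety of meet semilattices with a top element $1$, equipped with an idempotent $\{ \wedge, 1 \}$-endomorphism $r$ and an arbitrary binary operation $\cdot$. Reading the empty meet as $1$, put
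\begin{align*}
  \gamma_1, \dots, \gamma_n \vdash_{\logic{L}} \varphi \iff \class{V} \vDash r(\gamma_1 \wedge \dots \wedge \gamma_n) \leq r(\varphi).
\end{align*}
In an algebra of $\class{V}$, the elements $b$ with $r(a_1 \wedge \dots \wedge a_n) \leq r(b)$ form a filter containing~$\tuple{a}$. It is the smallest one, by the valid rules $\emptyset \vdash 1$ and $x, y \vdash x \wedge y$ and $x \wedge y \vdash y$ and $x \dashv\vdash r(x)$. This gives a global EDCF on $\class{V}$. The two sides of an identity of $\class{V}$ are interderivable in every context, so on any algebra each filter is a union of classes of the smallest $\class{V}$-congruence. Hence $\Alg \logic{L} \subseteq \class{V}$.

Let $\alg{B} \in \class{V}$ be the chain $0 < e < 1$ with $r(0) = 0$ and $r(e) = r(1) = 1$, where $e \cdot 0 = 0$ and all other products are $1$. A congruence which respects the filter $\{ e, 1 \}$ can only identify $e$ with $1$, but then it identifies $e \cdot 0 = 0$ with $1 \cdot 0 = 1$. Thus $\alg{B} \in \Alg \logic{L}$. The subalgebra $\{ e, 1 \}$ has no proper filter, so it is not in $\Alg \logic{L}$.
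\end{proof}

\section{Finitary definitions}
\label{sec: finitary}

A global or parametrized EDCF $(\Theta_n)_{n \in \omega}$ is called \emph{finitary} if each $\Theta_n$ is finite. Since our proofs started from finite sets, they show that this is no restriction.

\begin{corollary} \label{cor: finitary}
If $\logic{L}$ has a global EDCF on a subdirect class $\class{K}$, then it has a finitary global EDCF on $\class{K}$. The same holds for the parametrized EDCF.
\end{corollary}

\begin{proof}
The global case was obtained at the end of the proof of Theorem~\ref{thm: edcf}. For the parametrized case, apply Theorem~\ref{thm: pedcf} to the finite sound sets of Theorem~\ref{thm: pledcf}.
\end{proof}

In the global and parametrized cases of \cite[Theorem~5.4]{pbp24}, the first-order definability of principal filters therefore follows from the EDCF and need not be assumed. In the two local cases, Theorems~\ref{thm: pledcf} and~\ref{thm: ledcf} make each set of equations finite, although the families $\Psi_n$ may still be infinite.

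\end{document}
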